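\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Curves of Genus 2 with Infinite Pro-Galois Covers:\\
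A Short Proof of the Theorem of Diem and Frey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every odd characteristic, Diem and Frey constructed families of curves
of genus $2$ which acquire, after a multiquadratic extension of the base,
an infinite pro-Galois cover with geometrically connected fibers. We give
a short proof of their theorem which uses neither Jacobians nor purity of
the branch locus. A supplementary computation shows that the extension of
the base can be omitted.
\end{abstract}

\begin{center}\begin{minipage}{110mm}\footnotesize
\textbf{Key words:} \'Etale covers, bielliptic curves, monodromy,
alternating groups.\\[1ex]
\textbf{MSC2020:} 14H30, 14H45, 14G17.
\end{minipage}\end{center}

\section{Introduction and Main Result}

Curves, over a field or over a scheme, are smooth and proper and have
connected geometric fibers.

Over an algebraically closed field, every curve of positive genus has an
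infinite tower of unramified Galois covers. Over a finitely generated field
such towers are hard to find, because all covering automorphisms have to be
rational while the field of constants must not grow. Diem and Frey
\cite{DF} found non-constant curves of genus $2$ for which a tower exists.
We give a short proof of their theorem, and we sharpen it. The following is
an instance of the sharper form.

\begin{example}\label{example}
Let $p$ be an odd prime. The curve
\[ Y^2=(\lambda-1)(1-\lambda^{p-1})\,(X^2-1)\,(X^2-\lambda^{p-1})\,
(X^2-(\lambda-1)^{p-1}) \]
has such a tower over the rational function field $\FF_p(\lambda)$. In
\cite{DF} the tower is obtained over an extension of $\FF_p(\lambda)$ of
degree $2^{p+1}$.
\end{example}

\subsection{Background}

\begin{definition}
Let $\cC$ be a curve over a connected scheme $S$. A \emph{pro-Galois curve
cover} of $\cC$ is a projective limit of finite \'etale Galois covers
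$\cD\to\cC$ in which every $\cD$ is again a curve over $S$.
\end{definition}

Before \cite{DF}, covers of this kind of infinite degree were known for
certain curves over finite fields and for certain curves of genus at least
$3$; see \cite{Ih,FKV}. Recently Keller and Pagano \cite{KP} and Chenal
\cite{Ch} have constructed infinite pro-$2$ towers over $\mathbb{Q}$ with
the Golod--Shafarevich inequality. Their curves have very large genus. For
the theorem of Diem and Frey we know of no earlier proof other than the
original one.

\subsection{The Main Result}

Let $p$ be an odd prime and $S$ a noetherian, integral, regular scheme over
$\FF_p$. Let $\tau:\cE\to\cE'$ be an isogeny of odd degree $N$ between
elliptic curves over $S$, with dual $\widehat\tau$. Write
$\rho:\cE\to\cP$ and $\rho':\cE'\to\cP'$ for the quotients by $-1$. An
isomorphism of projective lines can be prescribed, uniquely, on three
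points. So there is exactly one $S$-isomorphism $\gamma:\cP\to\cP'$ such
that $\gamma\rho=\rho'\tau$ on $\cE[2]-[0_\cE]$.

\begin{assumption}\label{assumption}
The sections $\gamma\rho(0_\cE)$ and $\rho'(0_{\cE'})$ of $\cP'$ do not
meet. (Equivalently, on no geometric fiber does $\tau$ agree on the
$2$-torsion with an isomorphism of elliptic curves.)
\end{assumption}

\begin{notation}\label{curve}
We denote by $\cC$ the normalization of $\cE\times_{\cP'}\cE'$, formed with
$\gamma\rho$ and $\rho'$, and by $\pi:\cC\to\cE$, $\pi':\cC\to\cE'$ its
projections.
\end{notation}

Assumption \ref{assumption} is in force throughout. Then $\cC$ is a curve
of genus $2$ over $S$, and $\pi,\pi'$ have degree $2$. This is
\cite[Proposition 4.4]{Di}; a proof is included in Remark \ref{genus}. Put
\[ n_i:=2+8Np^2i^2\quad(i\ge1),\qquad \cA:=\prod_{i=1}^\infty A_{n_i}, \]
where $A_n\subset S_n$ is the alternating group. Note that
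$5\le n_1<n_2<\cdots$.

\begin{theorem}[Diem--Frey]\label{main}
Let $S$ be a smooth variety over a finite field of characteristic $p$.
There is a connected \'etale Galois cover $T\to S$, whose group is a finite
elementary abelian $2$-group, such that $\cC_T$ has a pro-Galois curve
cover over $T$ whose group $\cG$ is an extension
\[ 1\longrightarrow\cA\longrightarrow\cG\longrightarrow(\ZZ/2\ZZ)^r
\longrightarrow1,\qquad r\le4 . \]
\end{theorem}

The following complement is not needed for the proof of Theorem \ref{main}.

\begin{theorem}\label{sharp}
For every noetherian, integral, regular $\FF_p$-scheme $S$, the curve $\cC$
itself has a pro-Galois curve cover with group $\cA$. In particular, one
can take $T=S$ and $r=0$ in Theorem \ref{main}.
\end{theorem}

\subsection{Outline of the Proof}

We work with the morphisms
\[ f_i:=\pi+2ip\,\widehat\tau\pi':\cC\longrightarrow\cE\qquad(i\ge1). \]
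These morphisms are due to Diem and Frey. So is the plan: the $f_i$ have
the same branch locus as $\pi$ and symmetric monodromy, so they give rise
to \'etale covers of $\cC$, and these are independent up to sign
characters. The simplification lies in the proof of each step.

In \cite[Sections 2 and 3]{DF}, the ramification of $f_i$ is determined by
intersection theory on the Jacobian. The branch locus and the minimality of
$f_i$ are obtained from the theory of normalized symmetric pairs \cite{Di}
and an isomorphism $J_\cC\simeq\cE\times\cE'$. In Section \ref{fibers} we
read all this off from two identities on the curve,
\[ f_i^*\omega=\pi^*\omega\qquad\text{and}\qquad f_i+f_i\sigma=2\pi, \]
where $\omega$ is an invariant differential and $\sigma$ is the involution
belonging to $\pi$. (The second identity is a counterpart of the relation
$f_{i*}\pi^*=2$ used in \cite{DF}.)

In Section \ref{etale} we observe that, locally on $\cE$, the cover $f_i$
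is just $\pi$ together with trivial sheets. This is an elementary instance
of the principle behind Abhyankar's Lemma. It holds at every point of
$\cE$, so purity is not needed. In Section \ref{tower} one homomorphism on
$\pi_1(\cC)$ replaces the study of composita and their fields of constants
in \cite[Section 4]{DF}. This finishes the proof of Theorem \ref{main}.
Section \ref{complement} contains the proof of Theorem \ref{sharp}.

\subsection{Derivation of the Example}

As in \cite{DF}, take $S=\Spec\FF_p[\lambda,(\lambda^p-\lambda)^{-1}]$, the
curves $y^2=x(x-1)(x-\lambda)$ and $y^2=x(x-1)(x-\lambda^p)$ with origins
$(\lambda,0)$ and $(\lambda^p,0)$, and the Frobenius isogeny between them.
Then $\gamma$ is the identity of the $x$-line, and Assumption
\ref{assumption} holds. The substitution
$X^2=(x-\lambda^p)/(x-\lambda)$, $Y=y(X^2-1)^2/\lambda$ gives the equation
in Example \ref{example}, and Theorem \ref{sharp} gives the tower.

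\subsection{Terminology and Facts}

The \emph{branch locus} of a finite flat morphism is the set of points over
which it is not \'etale. The \emph{monodromy group} of a generically
\'etale cover of degree $n$ of a curve is the image in $S_n$ of the
absolute Galois group of the function field of the curve. We suppress base
points of fundamental groups. A continuous homomorphism from $\pi_1(\cC)$
to a profinite group $G$ defines a pro-Galois curve cover with group $G$ if
it is surjective on the fundamental group of every geometric fiber.

Besides textbook material on curves and on henselian rings, we use three
general facts.
\begin{itemize}
\item[(F1)] Integral closure commutes with \'etale base change
\cite[IV (18.12.15)]{EGA}, and hence with base change to a strict
henselization.
\item[(F2)] If $D$ is a geometric fiber of a curve $\cD$ over a connected
noetherian scheme $T$, then $\pi_1(D)\to\pi_1(\cD)\to\pi_1(T)\to1$ is exact
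\cite[Expos\'e X, Corollaire 1.4]{SGA}.
\item[(F3)] The group $\Hom(\pi_1(X),\ZZ/2\ZZ)$ of continuous characters
has order $2^{2g}$ if $X$ is a curve of genus $g$ over an algebraically
closed field of odd characteristic. It is finite if $X$ is a smooth variety
over a finite field of odd characteristic. Both statements follow from the
Kummer sequence; in the second case $\mathcal{O}(X)^*$ and $\Pic(X)$ are
finitely generated \cite[Chapter 2, \S7]{La}.
\end{itemize}

\section{Ramification and Monodromy on the Fibers}\label{fibers}

Let $C,E,E'$ be the fibers of $\cC,\cE,\cE'$ at a point of $S$ with values
in an algebraically closed field. Fix $i\ge1$, and put
\[ u:=i\,\widehat\tau\pi':C\to E,\qquad f:=f_i=\pi+2pu:C\to E . \]
The automorphism $(1,-1)$ of $\cE\times_{\cP'}\cE'$ induces an involution
$\sigma$ of $C$ with $\pi\sigma=\pi$ and $\pi'\sigma=-\pi'$. Thus $\pi$ is
the quotient by $\sigma$, and
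\begin{equation}\label{sigma}
u\sigma=-u,\qquad f\sigma=\pi-2pu,\qquad f+f\sigma=2\pi .
\end{equation}
By the Hurwitz formula, $\pi$ has two ramification points $v_1,v_2$. They
are the fixed points of $\sigma$, and $\pi(v_1)\ne\pi(v_2)$.

\begin{proposition}\label{fiber}\mbox{}
\begin{enumerate}
\item[a)] The morphism $f$ is non-constant and separable. It is ramified
exactly at $v_1$ and $v_2$, with index $2$, and $f(v_j)=\pi(v_j)$.
\item[b)] The degree of $f$ is $n_i$.
\item[c)] The monodromy group of $f$ is $S_{n_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $\omega\ne0$ be an invariant differential on $E$. Its pull-back is
additive in the morphism, so in characteristic $p$ we have
\begin{equation}\label{omega}
f^*\omega=\pi^*\omega+2p\,u^*\omega=\pi^*\omega .
\end{equation}
This form has divisor $v_1+v_2$. Hence $f$ is non-constant, separable and
ramified exactly at the $v_j$. At a point of index $e$ the form $f^*\omega$
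vanishes to order at least $e-1$, so both indices are $2$. Finally
$u(v_j)=u(\sigma v_j)=-u(v_j)$, whence $2u(v_j)=0$ and $f(v_j)=\pi(v_j)$.

b) If $x$ is a Weierstra{\ss} coordinate on $E$, the function $x(P)-x(Q)$
on $E\times E$ has divisor
\[ \{P+Q=0\}+\{P-Q=0\}-2\{P=0\}-2\{Q=0\}. \]
Pull it back by $(\pi,2pu):C\to E\times E$ and take degrees. This gives
$\deg f+\deg f\sigma=2\deg\pi+2\deg(2pu)$. Since $\deg f\sigma=\deg f$, we
get $\deg f=2+(2ip)^2\cdot N\cdot2=n_i$.

c) We first show that the monodromy group is primitive. Suppose that
$f=\varphi g$ with covers of curves $g:C\to D$ and $\varphi:D\to E$, where
$\deg g>1$. By the Hurwitz formula $D$ has genus $1$. Choose its origin
above $0_E$, so that $\varphi$ is a homomorphism. The morphism $g+g\sigma$
is $\sigma$-invariant, hence equal to $h\pi$ for a morphism $h:E\to D$. By
(\ref{sigma}) we have $\varphi h\pi=2\pi$, that is, $\varphi h=[2]$.
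Therefore
\[ \varphi\circ\bigl(g-h\circ(pu)\bigr)=f-2pu=\pi . \]
A non-constant morphism $C\to D$ has degree at least $2$, and $\deg\pi=2$.
So $\deg\varphi=1$, which proves primitivity.

By a), inertia above $\pi(v_1)$ acts as a transposition. A primitive group
$G$ containing a transposition is the full symmetric group (Jordan):
the relation ``$a=b$ or $(a\,b)\in G$'' is a $G$-invariant equivalence
relation other than equality, so it has only one class.
\end{proof}

\section{\'Etale Covers of the Family}\label{etale}

\begin{lemma}\label{local}
Let $R$ be a strictly henselian regular local ring with $2\in R^*$. Let $B$
and $B'$ be normal $R$-algebras, free of rank $2$, with the same branch
locus in $\Spec R$. Then $B'\simeq B$, and the normalization of
$B\otimes_RB'$ is the $B$-algebra $B\times B$.
\end{lemma}

\begin{proof}
Completing the square, we write $B=R\oplus Rx$ with $x^2=d\in R$. The
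branch locus is the zero set of $d$. The ring $R$ is factorial, and $d$ is
non-zero and squarefree because $B$ is normal. So the branch locus
determines $d$ up to a unit. All units of $R$ are squares, hence
$B'\simeq B$. Now $B\otimes_RB=B[X]/((X-x)(X+x))$, and $X\mapsto(x,-x)$
embeds this ring into the normal ring $B\times B$. The embedding is finite
and becomes an isomorphism when the non-zero-divisor $2x$ is inverted.
\end{proof}

By Proposition \ref{fiber}, the proper morphism $f_i:\cC\to\cE$ is finite
and flat of degree $n_i$ on all fibers over $S$, hence finite and flat. Its
branch locus is that of $\pi$, since this is true on every geometric fiber.
Let $\cX_i$ be the normalization of $\cC\times_{\pi,\cE,f_i}\cC$. The first
projection makes it a finite, generically \'etale cover of $\cC$ of degree
$n_i$.

\begin{proposition}\label{cover}
The cover $\cX_i\to\cC$ is \'etale. On every geometric fiber $C$ of $\cC$,
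its monodromy group contains $A_{n_i}$.
\end{proposition}

\begin{proof}
Let $R$ be the strict henselization of $\cE$ at a geometric point $e$. Over
$R$, the morphisms $\pi$ and $f_i$ are given by finite free normal
$R$-algebras $B$ and $B_i$. As $R$ is strictly henselian, $B_i$ is a
product of local algebras whose ranks are the ramification indices of $f_i$
above $e$ in the geometric fiber. By Proposition \ref{fiber} a) we can
therefore write
\[ B_i=R^{\,n_i-2}\times B' \]
with $B'$ of rank $2$, and $B'$ has the same branch locus as $B$. By Lemma
\ref{local}, the normalization of $B\otimes_RB_i$ is $B^{n_i}$. By (F1)
this says that $\cX_i\to\cC$ is a trivial cover over $\Spec B$. Since $e$
was arbitrary, it is \'etale.

Over $C-\{v_1,v_2\}$ the cover is the pull-back of $f_i$ along the double
cover $\pi$. By Proposition \ref{fiber} c), its monodromy group has index
at most $2$ in $S_{n_i}$.
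\end{proof}

\begin{remark}\label{genus}
Lemma \ref{local} also proves the assertion after Notation \ref{curve}.
Pass to a strict henselization of $\cP'$. By Assumption \ref{assumption},
either one of the double covers $\gamma\rho$, $\rho'$ splits there, or both
have the same branch locus. In either case $\cC$ becomes the disjoint union
of two copies of $\cE$ or of two copies of $\cE'$. So $\cC$, which is
finite over $\cP'$, is smooth and proper over $S$. Each geometric fiber is
the compositum of two double covers of $\PP^1$ with different branch loci,
so it is connected. It has degree $4$ over $\PP^1$ and is ramified, with
index $2$, above exactly five points. Hence its genus is $2$.
\end{remark}

\section{The Pro-Galois Curve Cover}\label{tower}

Together, the covers $\cX_i$ define a continuous homomorphism
\[ \theta:\pi_1(\cC)\longrightarrow\prod_{i=1}^\infty S_{n_i}. \]

\begin{lemma}\label{large}
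For every geometric fiber $C$ of $\cC$, the image of $\pi_1(C)$ under
$\theta$ contains $\cA$.
\end{lemma}

\begin{proof}
Let $G$ be the intersection of this image with $\cA$. It is closed and
contains all commutators of the image. By Proposition \ref{cover} it
therefore maps onto each $A_{n_i}$. So the image of $G$ in
$A_{n_1}\times\dots\times A_{n_k}$ has the pairwise non-isomorphic simple
groups $A_{n_1},\dots,A_{n_k}$ among its composition factors. Comparing
orders, we see that it is the whole product. Thus $G$ is dense in $\cA$,
and $G=\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a geometric fiber $C$. Let $\cG$ and $\cH$ be the images of $\pi_1(C)$
and $\pi_1(\cC)$ under $\theta$. By Lemma \ref{large},
\[ \cA\subseteq\cG\subseteq\cH\subseteq\prod_{i=1}^\infty S_{n_i}. \]
By (F2), $\cG$ is normal in $\cH$, and $\cH/\cG$ is a quotient of
$\pi_1(S)$. The group $\cG/\cA$ is a quotient of $\pi_1(C)$. Both are
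subquotients of $\prod_i S_{n_i}/A_{n_i}$, so they are abelian and killed
by $2$. By (F3), $\cH/\cG$ is finite and $\cG/\cA\simeq(\ZZ/2\ZZ)^r$ with
$r\le4$.

Let $T\to S$ be the connected Galois cover with group $\cH/\cG$. Then
$\pi_1(\cC_T)=\theta^{-1}(\cG)$, and $\theta:\pi_1(\cC_T)\to\cG$ is
surjective on $\pi_1(C)$. By (F2), the fundamental groups of all geometric
fibers of $\cC_T$ have the same image in $\pi_1(\cC_T)$, namely the kernel
of $\pi_1(\cC_T)\to\pi_1(T)$. So each of them maps onto $\cG$, and $\theta$
defines the required cover.
\end{proof}

\section{A Complementary Result}\label{complement}

To prove Theorem \ref{sharp}, we show that $\theta$ takes its values in
$\cA$. Let $K$ be the function field of $S$, and let now $C,E,E'$ denote
the generic fibers. Fix $i\ge1$ and put
\[ \beta:=2ip\,\widehat\tau,\qquad f:=f_i=\pi+\beta\pi',\qquad
m:=\deg\beta,\qquad n:=n_i=2m+2 . \]
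The number $m$ is even, and $\beta$ kills $E'[2]$.

\begin{proposition}\label{disc}
The extensions of $K(E)$ defined by $f$ and by $\pi$ have the same
discriminant in $K(E)^*/K(E)^{*2}$.
\end{proposition}

Theorem \ref{sharp} follows from this. Indeed, the discriminant of $f_i$
then becomes a square after pull-back along $\pi$, so the monodromy of
$\cX_i\to\cC$ is even. Thus $\theta$ maps $\pi_1(\cC)$ into $\cA$. By Lemma
\ref{large} it maps the fundamental group of each geometric fiber onto
$\cA$. Neither (F2) nor (F3) is used here.

In the proof of the proposition we pass from $f$ to a map of projective
lines, a standard device (see \cite{Ku}), and exploit (\ref{omega}). The
idea of controlling discriminants modulo squares by keeping a derivative
fixed is known from work on the M\"obius function of $\FF_q[T]$; see
\cite{CCG,SS}. We use twice that a monic polynomial over $K$ whose roots in
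$\overline K$ all have even multiplicity is a square over $K$. (The
coefficients of its monic square root are found recursively, dividing only
by $2$.)

\begin{proof}[Proof of Proposition \ref{disc}]
Identify $\cP_K$ with $\cP'_K$ by $\gamma$, and choose a coordinate $t$
with $t(0_E)=0$ and $t(0_{E'})=\infty$. After scaling $t$ we have equations
\[ E':\ z^2=F(t),\qquad E:\ y^2=tF(t),\qquad C:\ z^2=F(x^2), \]
where $x=y/z$ and $t=x^2$ on $C$. Here
$F=a(t-e_1)(t-e_2)(t-e_3)\in K[t]$, with distinct $e_j\in\overline K^*$.
The discriminant of $\pi$ is $F(t)$. Since $\pi'$ maps the zeros and poles
of $z$ into $E'[2]$,
\begin{equation}\label{agree}
f(\xi)=\pi(\xi)\quad\text{for every zero or pole }\xi\in C(\overline K)
\text{ of }z .
\end{equation}
Let $\Nm_f,\Nm_\pi:K(C)^*\to K(E)^*$ be the two norms.

\smallskip
\emph{Step 1. The discriminant of $f$ is $-\Nm_f(z)$.}
Put $s:=f^*t$, $w:=f^*y$ and $L:=f^*K(E)=K(s,w)$. The involution
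$(x,z)\mapsto(x,-z)$ changes the signs of $\pi$, $\pi'$ and $f$. So
$s\in K(x)$ and $w\notin K(x)$. It follows that $K(C)=L(x)$ and
$[K(x):K(s)]=n$. Write $s=P(x)/Q(x)$ in lowest terms, with $P$ monic. Up to
a factor in $L^*$, the minimal polynomial of $x$ over $L$ is
$\mu(X)=P(X)-sQ(X)$.

The zeros of $s$ on $C$ have even order, as $t$ has a double zero at $0_E$.
The map $x:C\to\PP^1$ is unramified at these zeros, because at a zero of
$z$ the value of $s$ is one of the $e_j$, by (\ref{agree}). Hence $P$ is a
square.

Equation (\ref{omega}) for $\omega=dt/y$ reads $ds/w=2\,dx/z$. Therefore
\[ \mu'(x)=Q(x)\,\frac{ds}{dx}=\frac{2w}{s}\cdot P(x)\cdot\frac1z . \]
Since $n$ is even, the norms of elements of $L^*$ are squares. Modulo
squares the discriminant is thus $(-1)^{n(n-1)/2}\Nm_f(\mu'(x))$, and this
is $-\Nm_f(z)$ because $n\equiv2\pmod 4$.

\smallskip
\emph{Step 2. Computation of the norm.}
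By (\ref{agree}), the functions $\Nm_f(z)$ and $\Nm_\pi(z)=-F(t)$ have the
same divisor. So $-\Nm_f(z)=cF(t)$ with $c\in K^*$. We find $c$ by
evaluating at $0_E$.

The function $\beta^*t$ on $E'$ is a rational function $\phi(t)$ of degree
$m$, and $\phi(\infty)=\phi(e_j)=0$. So $\phi=U/V$ with coprime
$U,V\in K[t]$, where $V$ is monic of degree $m>\deg U$ and $U(e_j)=0$. The
polynomial $W:=tV-U$ is monic of degree $m+1$, and
$W(e_j)=e_jV(e_j)\ne0$.

Let $\xi\in C(\overline K)$ with $f(\xi)=0_E$. Then
$\pi(\xi)=-\beta\pi'(\xi)$. Hence $t(\xi)$ is a fixed point of $\phi$, that
is, a root of $W$. In particular $z(\xi)\ne0,\infty$. Moreover $\pi'(\xi)$
determines $\pi(\xi)$, hence $x(\xi)$ and $\xi$. As $F(0)\ne0$, the point
$0_E$ is not a branch point of $\pi$, nor therefore of $f$. So there are
$2m+2$ such points $\xi$. By counting, $W$ has $m+1$ distinct roots $h$,
and $\pi'$ maps $f^{-1}(0_E)$ bijectively onto the set of points
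$(h,\pm\sqrt{F(h)})$. Since $m+1$ is odd,
\[ cF(0)=-\prod_h\bigl(-F(h)\bigr)=\prod_hF(h)
=a^{m+1}\prod_j\bigl(-W(e_j)\bigr)=a^mF(0)\prod_jV(e_j). \]

\smallskip
\emph{Step 3. The constant $c=a^m\prod_jV(e_j)$ is a square.}
Consider the monic polynomial $\prod_j(V-U/e_j)\in K[t]$. At each of its
roots, $\phi$ takes one of the values $e_j\neq0$, so $t:E'\to\PP^1$ is
unramified above the root. The multiplicity of the root is then the order
of a zero of $\beta^*(t-e_j)$. It is even, since $t-e_j$ has a double zero
on $E$. Thus the polynomial equals $M^2$ for some $M\in K[t]$. As $U$
vanishes at $e_1,e_2,e_3$, we obtain
\[ \Bigl(\prod_jV(e_j)\Bigr)^3=\Bigl(\prod_jM(e_j)\Bigr)^2 . \]
Both products lie in $K^*$, and $m$ is even. Hence $c$ is a square, and the
discriminant of $f$ is $F(t)$ modulo squares.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} P.~Chenal.
A proper arithmetic surface with an infinite \'etale fundamental group.
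arXiv:2610.05972, 2026.

\bibitem{CCG} B.~Conrad, K.~Conrad, and R.~Gross.
Prime specialization in genus 0.
\emph{Trans.\ Amer.\ Math.\ Soc.}, 360:2867--2908, 2008.

\bibitem{Di} C.~Diem.
Families of elliptic curves with genus 2 covers of degree 2.
\emph{Collect.\ Math.}, 57:1--25, 2006.

\bibitem{DF} C.~Diem and G.~Frey.
Non-constant curves of genus 2 with infinite pro-Galois covers.
arXiv:math/0312414, version of November 14, 2006.

\bibitem{FKV} G.~Frey, E.~Kani, and H.~V\"olklein.
Curves with infinite $K$-rational geometric fundamental group.
In \emph{Aspects of Galois Theory}, London Math.\ Soc.\ Lecture Note Ser.\
256, pages 85--118. Cambridge Univ.\ Press, 1999.

\bibitem{SGA} A.~Grothendieck.
\emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Math.\ 224. Springer-Verlag, 1971.

\bibitem{EGA} A.~Grothendieck and J.~Dieudonn\'e.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
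\emph{Publ.\ Math.\ IH\'ES}, 32, 1967.

\bibitem{Ih} Y.~Ihara.
On unramified extensions of function fields over finite fields.
In \emph{Galois Groups and Their Representations}, Adv.\ Stud.\ Pure
Math.\ 2, pages 89--97, 1983.

\bibitem{KP} T.~Keller and C.~Pagano.
Golod--Shafarevich for arithmetic surfaces.
arXiv:2610.06461, 2026.

\bibitem{Ku} R.~Kuhn.
Curves of genus 2 with split Jacobian.
\emph{Trans.\ Amer.\ Math.\ Soc.}, 307:41--49, 1988.

\bibitem{La} S.~Lang.
\emph{Fundamentals of Diophantine Geometry}.
Springer-Verlag, 1983.

\bibitem{SS} W.~Sawin and M.~Shusterman.
On the Chowla and twin primes conjectures over $\mathbb{F}_q[T]$.
\emph{Ann.\ of Math.}, 196:457--506, 2022.

\end{thebibliography}

\end{document}
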